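\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmAlph}{Theorem}
\renewcommand{\thethmAlph}{\Alph{thmAlph}}
\newtheorem{corAlph}[thmAlph]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newcommand{\Confdim}{\operatorname{Confdim}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\F}{\mathbb{F}}

\title{Asymptotically sharp conformal dimension bounds\\ for Coxeter groups on complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the conformal dimension of the Bowditch boundary of every Coxeter group whose defining graph is complete, with $m\ge4$ vertices and labels at least three. When all labels equal $M$, the bounds show that the conformal dimension is
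\[1+\frac{\log(m-2)+o(1)}{\log(2M-3)}\qquad\text{as } m+M\to\infty .\]
This includes the non-hyperbolic case $M=3$, and it sharpens results of Field--Gupta--Lyman--Stark and Bourdon--Kleiner. The lower bound comes from a round tree with nearly maximal branching, and the upper bound from explicit $\ell^p$-cocycles. We also prove that a group with all labels three is quasi-isometric to no other group in the family.
\end{abstract}

\section{Introduction}

Pansu's conformal dimension \cite{Pan} is a quasi-isometry invariant that can distinguish negatively curved groups with homeomorphic boundaries. It is known exactly in few cases, notably Bourdon's right-angled Fuchsian buildings \cite{Bou97}. Elsewhere, lower and upper bounds usually come from unrelated constructions and do not match. Here we obtain asymptotically matching bounds for a family of hyperbolic and relatively hyperbolic Coxeter groups.

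Let $\cW$ be the family of Coxeter groups $W_\Gamma$ for which $\Gamma$ is a complete graph on $m\geq4$ vertices with finite edge labels $m_{st}\ge3$. Throughout, we write
\[L=\min m_{st},\qquad M=\max m_{st},\qquad Q=\Confdim\partial(W_\Gamma,\cP).\]
Here $\cP$ is the collection of standard $(3,3,3)$ triangle subgroups, relative to which $W_\Gamma$ is hyperbolic \cite{Cap}. Field, Gupta, Lyman and Stark \cite{FGLS} proved that
\[Q\ge 1+\frac{\log\lfloor (m-5)/3\rfloor}{\log(2M-1)}\quad (m\ge11),\qquad
Q\le\begin{cases}23+12\log m& (M=3),\\ 13+12\log m+19\log M&(M\ge4).\end{cases}\]
For $L\ge4$, the estimate of Bourdon and Kleiner for polygonal complexes \cite[Section 7]{BK} gives the better upper bound $1+\log(m-2)/\log(2L-5)$. Thus, even for constant labels, the coefficient of $\log m$ was not determined. For $M=3$ it was placed between $1/\log5$ and $12$. We show that it is $1/\log(2M-3)$.

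\begin{thmAlph}\label{A}
For every $W_\Gamma\in\cW$,
\[Q\ge1+\frac{\log V}{\log(2M-3)},\qquad\text{where}\quad V=(m-2)\Big(\frac{m-3}{m-2}\Big)^{1/(L-2)}\ge m-3 .\]
\end{thmAlph}

\begin{thmAlph}\label{B}
Let $W_\Gamma\in\cW$.
\begin{enumerate}
\item If $L\ge4$, then
\[Q\le1+\frac{\log\big(m-2+3m^{3/5}/(L-2)\big)}{\log(2L-3)}.\]
\item If $L=3$, then $Q\le\max\{30,\,2+\log_3m\}$. Moreover, $Q\le1+\log_3(m+C_0m^{6/7})$ for an absolute constant $C_0$.
\end{enumerate}
These bounds also hold for the Ahlfors regular conformal dimension.
\end{thmAlph}

\begin{corAlph}\label{C}
If all labels equal $M$, then
\[Q=1+\frac{\log(m-2)+o(1)}{\log(2M-3)}\qquad\text{as }m+M\to\infty .\]
Moreover, there is $\beta=\beta(M)>0$ such that for all $m\ge5$,
\[m-4+(m-3)^{\beta}\le(2M-3)^{Q-1}\le m+C_0m^{6/7}.\]
\end{corAlph}

The corollary follows from the two theorems and Proposition~\ref{power}. Its second statement shows that, for fixed $M$, an error term of the size of a power of $m$ cannot be avoided. The two numbers in the formula have a simple meaning in the Davis complex. An edge of one polygon lies in $m-2$ other polygons, and each of these has $2M-3$ edges disjoint from it.

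Theorem~\ref{A} uses Gromov's round trees \cite{Gro} and the length--area argument of Pansu and Bourdon \cite{Pan,Bou95}. Mackay \cite{Mac} developed combinatorial round trees, and they were built from strips of polygons in Coxeter groups in \cite{FGLS,CDSS}. We introduce a numbering of the strips that is consistent along an entire cycle. The resulting tree need not be convex, but it contains every geodesic from its root to one of its vertices, and this suffices.

Theorem~\ref{B} follows the strategy of \cite{BK}: construct many functions with $p$-summable gradient, and apply the modulus criterion of Keith--Kleiner and Carrasco Piaggio. The new points are a construction that uses all $2M-3$ edges in most polygons, and the treatment of flats and cusps.

\paragraph{An additional application.}
Haulmark, Hruska and Sathaye \cite{HHS} asked for the quasi-isometry classification of these groups. It is conjectured in \cite{FGLS} that quasi-isometric groups in the family are isomorphic. (One needs $m\ge4$, as all hyperbolic triangle groups are quasi-isometric.) Our bounds do not always separate $m$ from $m+1$, but a cohomological argument does so when all labels are three.

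\begin{thmAlph}\label{D}
Let $W_\Gamma,W_{\Gamma'}\in\cW$ be quasi-isometric. If all labels of $\Gamma$ equal three, then $\Gamma$ and $\Gamma'$ are isomorphic labelled graphs.
\end{thmAlph}

\paragraph{Further directions.}
We do not find the exact value of $Q$ for a given $m$ and $M$. When $L<M$, our bounds do not determine the coefficient of $\log m$, which depends on how the labels are distributed. The remaining cases of the conjecture are not settled here.

\paragraph{Outline.}
Section~\ref{prelim} collects background. Theorems~\ref{A}, \ref{B} and \ref{D} are proved in Sections~\ref{lower}, \ref{upper} and \ref{qi}, respectively.

\section{Preliminaries}\label{prelim}

The letter $C$ denotes a constant that may change from line to line. It may depend on $\Gamma$ and on parameters that have already been fixed.

\subsection{Conformal dimension and modulus}

The \emph{conformal dimension} of a metric space is the infimum of the Hausdorff dimensions of the spaces quasisymmetric to it. Allowing only Ahlfors regular spaces gives the \emph{Ahlfors regular conformal dimension}, which is at least as large.

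\begin{thm}[Keith--Kleiner, Carrasco Piaggio \cite{Car}]\label{modulus}
Let $Z$ be a compact, connected, doubling metric space. There are $a,\lambda>1$ for which the following holds. Let $Z_i$ be a maximal $a^{-i}$-separated subset. A \emph{chain} in $Z_i$ is a sequence of distinct points with consecutive distances at most $\lambda a^{-i}$.

Suppose that for every $\delta>0$, all large $j$, all $i$ and all $z\in Z_i$, there is $\rho\colon Z_{i+j}\to[0,\infty)$ such that $\sum\rho^p<\delta$, and $\rho$ has sum at least $1$ along every chain in $Z_{i+j}$ from $B(z,a^{-i})$ to $Z\setminus B(z,2a^{-i})$. Then the Ahlfors regular conformal dimension of $Z$ is at most $p$.
\end{thm}

\subsection{The Davis complex}

Let $W=W_\Gamma$, with standard generating set $S$ and word length $|\cdot|$. See \cite{Dav} for the following background. The Davis complex $X$ is a $\mathrm{CAT}(0)$ polygonal complex with vertex set $W$. Write $(w,s)$ for the edge from $w$ to $ws$, which has \emph{label} $s$. Edges are oriented upward, that is, towards the longer endpoint. Distances in $X$ are measured in the $1$-skeleton.

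A \emph{residue} of type $T\subset S$ is the subcomplex spanned by a coset $wW_T$. It has a unique shortest vertex $v$, its \emph{bottom}. The \emph{height} of $vu$ in the residue, for $u\in W_T$, is $|u|=|vu|-|v|$. Residues of type $\{s,t\}$ are the polygons, and have $2m_{st}$ sides. A \emph{flat} is a residue whose type is a triple with all labels three; it is a plane tiled by hexagons.

The \emph{descent set} $D(w)=\{s:|ws|<|w|\}$ generates a finite group, so it has at most two elements. If $D(w)=\{s,t\}$, we call $w$ a \emph{peak}. This happens exactly when $w$ is the top vertex of a polygon of type $\{s,t\}$.

An edge of a polygon is a \emph{first}, \emph{second} or \emph{upper} edge according as its lower endpoint has height $0$, $1$ or at least $2$. An ascending edge $(w,s)$ is a non-first edge of its polygon of type $\{s,t\}$ exactly when $t\in D(w)$.

The next lemma is an elementary instance of the theory of small roots \cite{BH}.

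\begin{lemma}\label{key}
\begin{enumerate}
\item If $w$ has height at least two in a residue of type $T$, then $D(w)\subset T$. In particular, an edge ascending from a peak is never an upper edge.
\item If $x\notin D(v)$ and $vx$ is a peak, then $D(v)=\{t\}$ for some $t$, and $x\in D(vt)$. For a given $v$ there are at most two such letters. If there are two, say $x$ and $y$, then $m_{xt}=m_{yt}=3$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take a counterexample with $|w|$ minimal. Choose $t\in D(w)\cap T$, $s\in D(wt)\cap T$ and $u\in D(w)\setminus T$. Then $w$ is the top of a polygon of type $\{t,u\}$. In this polygon $wt$ has height $m_{tu}-1\ge2$, and it has the descent $s\notin\{t,u\}$. This is a shorter counterexample.

(2) Let $D(vx)=\{x,t\}$. Then $v$ has height $m_{xt}-1\ge2$ in a polygon of type $\{x,t\}$. So $x\in D(vt)$, and $D(v)=\{t\}$ by (1). If $vt$ has another descent $y$, then (1) shows that its height $m_{xt}-2$ in this polygon is $1$.
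\end{proof}

\subsection{The Bowditch boundary}

Let $Y$ be the cusped Cayley graph \cite{GM}. Over each flat $F$ it has a \emph{horoball} with vertices $(x,s)$, where $x$ is a vertex of $F$ and $s\ge0$ is the \emph{depth}, and $(x,0)=x$. Vertical edges join $(x,s)$ to $(x,s+1)$. Horizontal edges join $(x,s)$ to $(x',s)$ when $0<d(x,x')\le2^s$.

The graph $Y$ is hyperbolic, and $Z=\partial Y$ is the Bowditch boundary. It is connected because $W$ is one-ended, and it is doubling by \cite[Proposition 4.5]{MS}. Each horoball accumulates at a single point of $Z$, its parabolic point.

Fix a small $\epsilon>0$. For a vertex $y$, rescaling lengths in $Y$ by $e^{-\epsilon d_Y(y,\cdot)}$ defines a metric $d_y$ on $\overline Y=Y\cup Z$. On $Z$ it is a visual metric based at $y$, with uniform constants \cite{BHK}. We equip $Z$ with $d_1$, and use three standard facts.
\begin{itemize}
\item[(Y1)] A geodesic of $Y$ at distance at least $j$ from $y$ has $d_y$-length at most $Ce^{-\epsilon j}$.
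\item[(Y2)] If a geodesic of $X^{(1)}$ has distance at least $n$ from $1$, then the $d_1$-distance between its endpoints tends to $0$ as $n\to\infty$, uniformly. This follows from the continuity of the Floyd map \cite{Ger}.
\item[(Y3)] If $w'$ is the vertex of a flat $F$ nearest to $w\in W$, then a $Y$-geodesic from $w$ to $w'$ enters the horoball over $F$ only to bounded depth; see \cite[Section 1]{Sis}.
\end{itemize}

\begin{lemma}\label{qg}
Geodesics of $X^{(1)}$ that have no subpath of length greater than a fixed number $N$ in a flat are uniform quasigeodesics in $Y$.
\end{lemma}
\begin{proof}
Sisto's distance formula \cite[Theorem 0.1]{Sis} expresses word distance, up to affine error, as the distance in the coned-off graph plus the sum of the large distances between nearest-point projections to flats. So it suffices to bound the distance between the projections to a flat $F$ of two points on such a geodesic.

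If this distance is large, the geodesic passes within a uniform distance $r$ of both projections \cite[Section 1]{Sis}. The intervening segment crosses at most $2r$ walls that miss $F$. Suppose the walls of two consecutive edges both cross $F$. Their reflections generate a finite dihedral group preserving the convex set $F$, so this group fixes a point of $F$. Its only fixed point in $X$ is the centre of the polygon containing the two edges. Hence both edges lie in $F$. The segment therefore has length at most $(2r+1)(N+1)$.
\end{proof}

\section{Lower bounds on the conformal dimension}\label{lower}

\subsection{Framed cycles}

Let $I=\{1,\dots,m-1\}$. A \emph{frame} on an edge labelled $a$ is a bijection $\pi\colon I\to S\setminus\{a\}$. The \emph{$k$-th polygon} of the edge is the one of type $\{a,\pi(k)\}$.

A \emph{framed cycle} is a closed edge path without backtracking, with a frame on each edge, such that consecutive edges labelled $a$ and $b$ have frames $\pi$ and $(a\,b)\circ\pi$. The \emph{colour} of their common vertex is $j=\pi^{-1}(b)$. The two edges have the same $j$-th polygon. For $k\ne j$, both frames send $k$ to the same letter outside $\{a,b\}$.

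\begin{construction}\label{strip}
Let $E$ be a framed cycle in which no two consecutive vertices have colour $k$. The vertices of other colours cut $E$ into arcs of length one or two. Each arc lies in the $k$-th polygon $P$ of its edges. At a cut vertex $v$, the edge $(v,\pi(k))$ lies in the polygons of both adjacent arcs. We call it a \emph{rung}.

Replace each arc by the \emph{new arc} of $\partial P$ that is disjoint from it and joins the far ends of its two rungs. If $P$ has type $\{s,t\}$, then an arc of length $1$ is replaced by one of length $2m_{st}-3$, and an arc of length $2$ by one of length $2m_{st}-4$. The new arcs form a cycle $\sigma_kE$. Their endpoints are its \emph{rung vertices}, and its other vertices are \emph{corners}.

An old arc and its new arc begin with the same label. Give their initial edges the same frame, and continue along the new arc by composing with $(s\,t)$ at each corner. The two arcs have lengths of equal parity, so their final edges also have the same label and frame. Thus $\sigma_kE$ is a framed cycle. Its corners have colour $k$. Each rung vertex has the same colour, adjacent labels and frames as the vertex of $E$ below it. No two rung vertices are consecutive, so $\sigma_{k'}$ can be applied next for any $k'\ne k$.
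\end{construction}

Let $E_\varnothing$ be the boundary of a polygon containing $1$, framed so that all its vertices have colour $k_0=1$. We regard all these vertices as corners. For a word $\omega=k_1\cdots k_n$ with $k_i\ne k_{i-1}$, let $E_\omega=\sigma_{k_n}\cdots\sigma_{k_1}E_\varnothing$. Every step has an arc of length one, because the previous step produced two consecutive corners. Hence
\begin{equation}\label{growth}
|E_\omega|+2\le|E_{\omega k}|\le(2M-3)|E_\omega|.
\end{equation}

\subsection{Round tree construction}

Fix an integer $N$. A finite or infinite word $k_1k_2\cdots$ with $k_i\ne k_{i-1}$ is \emph{admissible} if it has no alternating subword $klkl\cdots$ of length $L$ and, when $X$ has flats, any $N$ consecutive letters include four distinct ones. Let $A$ be the abstract graph formed by disjoint copies of the cycles $E_\omega$, for finite admissible $\omega$, joined by their rungs. Edges at a vertex of $A$ have distinct labels, so the natural map $A\to X$ is locally injective.

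\begin{lemma}\label{descents}
At a rung vertex, the only descent is the label of the rung to the previous cycle. At a corner, every descent is the label of an incident cycle edge.
\end{lemma}
\begin{proof}
This is clear for $E_\varnothing$. Assume it for $E_\omega$ and the earlier cycles, and consider $E_{\omega k}$. At a cut vertex $v$ of $E_\omega$, the new rung has a label $x$ different from those of the cycle edges and of the previous rung. So $x\notin D(v)$.

It follows that an arc of length one is a first edge of its polygon $P$. The midpoint of an arc of length two has colour $k$, so it is a rung vertex and both edges of the arc ascend from it. These edges are therefore the first edges of $P$. In both cases the new corners have height at least two in $P$, and Lemma~\ref{key}(1) proves the claim for corners.

Suppose that $D(vx)=\{x,t\}$. Follow rungs down from $vx$ to a corner $u$, so that $vx=ux_1\cdots x_r$ with $x_r=x$. The word $x_1\cdots x_r$ is the image of a suffix of $\omega k$ under a single frame. It avoids the labels $a,b$ of the cycle edges at $u$.

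If $r=1$, then the edge from $vt$ to $v$ is a cycle edge. It is a first edge of its $k$-th polygon, which has type $\{t,x\}$. So $vx$ has height two in this polygon and is not its top, a contradiction.

If $r\ge2$, then $t=x_{r-1}$ by induction. The path from $vx$ labelled $x,t,x,\dots$ descends for $m_{xt}\ge L$ steps. By induction it must follow the rungs, and it cannot pass $u$ because $D(u)\subset\{a,b\}$. So $\omega k$ has an alternating suffix of length $L$, again a contradiction.
\end{proof}

\begin{prop}\label{embed}
The graph $A$ embeds in $X$ and contains every geodesic from $1$ to one of its vertices. These geodesics are uniform quasigeodesics in $Y$.
\end{prop}
\begin{proof}
By Lemma~\ref{descents}, every descending path starting at the image of a vertex of $A$ lifts to $A$. Only the base vertex maps to $1$, since rung vertices and the corners of later cycles have descents. If two vertices have the same image, lift one geodesic from that image to $1$, starting at each of them. Both lifts end at the base vertex, so they coincide by local injectivity.

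By Lemma~\ref{qg}, it remains to bound the length of an ascending path $\gamma\subset A$ that lies in a flat, of type $T$ say. Here $L=3$. An ascending path cannot enter a rung vertex along a cycle. So each run of cycle edges in $\gamma$ stays in one polygon, has length at most $M$, and ends at a corner. Each run of rungs has fewer than $N$ edges, since its labels are the images of consecutive letters $k_i$ under one frame.

Suppose that $\gamma$ contains a rung, then some cycle edges, then a rung leaving a corner $u$ of $E_{k_1\cdots k_n}$. The labels $a,b$ of the cycle edges at $u$ form the type of the polygon just traversed, so they lie in $T$. The rung leaving $u$ has the third label $c\in T$. The rungs ascending from $uc$ have labels outside $T$. So $\gamma$ can continue only along the cycle, say by the edge labelled $a$. The frame of that edge sends $k_n$, the colour of $uc$, to $b$. Passing a corner composes this frame with $(a\,c)$. A further rung in $\gamma$ would have label $b$, and would force $k_{n+2}=k_n$. This is not admissible. Hence $|\gamma|\le N+3M+1$.
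\end{proof}

\subsection{Lower bound computation}

For a probability measure $\mu$ on infinite admissible words, let $\mu(\omega)$ be the measure of the set of words with prefix $\omega$.

\begin{prop}\label{pansu}
If $p>1$ and $\sum_\omega|E_\omega|\,\mu(\omega)^{p/(p-1)}<\infty$, where the sum is over finite admissible words, then $Q\ge p$.
\end{prop}
\begin{proof}
For an infinite admissible word $\alpha$, let $A_\alpha\subset A$ consist of the cycles of its prefixes and the rungs between them. Let $\Lambda_\alpha\subset Z$ be the accumulation set of $A_\alpha$. It is connected, since $A_\alpha$ stays connected when its first $n$ cycles are removed. By Proposition~\ref{embed} and a diagonal argument, each point of $\Lambda_\alpha$ is the endpoint of a geodesic ray from $1$ in $A_\alpha$.

Every vertex of $A_\alpha$ has an ascending edge in $A_\alpha$, so it lies on such a ray. If $\Lambda_\alpha$ were a point, then $A_\alpha$ would lie in a bounded neighbourhood of one ray in $Y$, and hence in $X$. It would then have $O(n)$ vertices of length at most $n$. By \eqref{growth} it has at least a constant times $n^2$. So $\Lambda_\alpha$ is not a point.

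Let $d'$ be a metric on $Z$ quasisymmetric to $d_1$, and write $\diam'$ for its diameter. There is $c>0$ such that $\{\alpha:\diam'\Lambda_\alpha\ge c\}$ has outer measure at least $c$. For a vertex $w\in A$, let $O_w$ be the set of endpoints of geodesic rays from $1$ in $A$ that pass through $w$. Put $r(w)=\diam'O_w$.

Let $U\subset Z$ have positive diameter. The rays from $1$ in $A$ that end in $U$ all pass within bounded distance of one point of $Y$, at distance $\epsilon^{-1}\log(1/\diam U)+O(1)$ from $1$. So they all meet a set $B_U$ of at most $C$ vertices, such that $O_w$ meets $U$ and $\diam O_w\le C\diam U$ for each $w\in B_U$. Quasisymmetry gives $r(w)\le C\diam'U$.

Now let $\{U_i\}$ be a countable cover of $Z$ by such sets, and let $B=\bigcup B_{U_i}$. The connected set $\Lambda_\alpha$ is covered by the sets $O_w$ with $w\in B\cap A_\alpha$. Therefore $\diam'\Lambda_\alpha\le\sum_{w\in B\cap A_\alpha}r(w)$. Each vertex $w\in A$ lies on a unique cycle $E_{\omega(w)}$. Integrating and applying H\"older's inequality,
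\[c^2\le\sum_{w\in B}r(w)\mu(\omega(w))\le C\Big(\sum_i(\diam'U_i)^p\Big)^{1/p}\Big(\sum_\omega|E_\omega|\mu(\omega)^{p/(p-1)}\Big)^{1-1/p}.\]
So $(Z,d')$ has positive $p$-dimensional Hausdorff measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Choose the letters $k_n\ne k_{n-1}$ successively and uniformly at random, requiring also that $k_n\ne k_{n-2}$ when $n\ge2$ is divisible by $L-2$. This excludes alternating subwords of length $L$. There are $\asymp V^n$ possible words of length $n$, all of equal measure. If there are no flats, these words are admissible. By \eqref{growth}, the series in Proposition~\ref{pansu} is then at most $C\sum_n\big((2M-3)V^{-1/(p-1)}\big)^n$. This converges when $(2M-3)^{p-1}<V$.

If there are flats, then $L=3$ and $V=m-3$. For $m=4$ the claim is $Q\ge1$, which holds because $Z$ is a continuum. For $m\ge5$, whenever $n$ is divisible by $N-3$, take $k_n$ to be the least letter outside $\{k_{n-1},k_{n-2},k_{n-3}\}$. The resulting words are admissible, and $V$ is replaced by $V^{1-1/(N-3)}$. Now let $N\to\infty$.
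\end{proof}

\begin{prop}\label{power}
Suppose that all labels equal $M$ and that $m\ge5$. Put $h=2M-3$, $h'=h-1/(2h)$ and $\beta=\log(h/h')/\log h$. Then $h^{Q-1}\ge m-4+(m-3)^\beta$.
\end{prop}
\begin{proof}
Use words with $k_n\notin\{k_{n-1},k_{n-2}\}$, and let $E_n$ denote the $n$-th cycle. One of the $m-3$ choices is $k_n=k_{n-3}$. For this choice, each corner of $E_{n-3}$ lies below a vertex of colour $k_n$ in $E_{n-1}$. There are at least $|E_{n-3}|/2\ge|E_{n-1}|/(2h^2)$ such vertices. At each of them, two edges are replaced by $h-1$ edges instead of $2h$. So $|E_n|\le h'|E_{n-1}|$.

Suppose that $\theta>0$ and $b:=(m-4)h^{-\theta}+h'^{-\theta}>1$. Give this choice probability $h'^{-\theta}/b$, and each other choice probability $h^{-\theta}/b$. Then $|E_\omega|\mu(\omega)^{1/\theta}\le Cb^{-n/\theta}$ for words of length $n$. Forcing every $(N-3)$-rd letter as above preserves exponential decay when $N$ is large. Proposition~\ref{pansu} gives $Q\ge1+\theta$.

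Consequently $h^{Q-1}\ge m-4+(h/h')^{Q-1}$. The last term equals $(h^{Q-1})^\beta$, which is at least $(m-3)^\beta$ by Theorem~\ref{A}.
\end{proof}

\section{Upper bounds on the conformal dimension}\label{upper}

We reduce the upper bound to an extension problem for functions on $W$, and then solve that problem one polygon at a time. Since $X$ is simply connected, a $1$-cochain whose oriented sum around each polygon vanishes is the gradient $df$ of a function on $W$.

\subsection{An extension criterion}

For $n\geq1$, let $K_n$ be the union of all polygons and flats whose bottoms have length less than $n$. A \emph{base} is either some $K_n$ or a flat containing $1$. Bases are connected.

\begin{lemma}\label{base}
If $K$ is a base and $P\not\subset K$ is a polygon, then only first edges of $P$ can lie in $K$.
\end{lemma}
\begin{proof}
Suppose a non-first edge $(w,s)$ of $P$ lies in one of the residues making up $K$. If $P$ has type $\{s,t\}$, then $t\in D(w)$ and $t$ is not in the type of that residue. This is impossible for a flat containing $1$. For $K=K_n$, Lemma~\ref{key}(1) shows that $w$ has height at most one in the residue. So $|w|\le n$, and $P\subset K$, a contradiction.
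\end{proof}

\begin{defn}
The complex $X$ has the \emph{$p$-extension property} if there are $C$ and $\kappa<1$ as follows. Let $K$ be a base, and let $g$ be a function on its vertices with $dg$ finitely supported. Let $\delta_g$ be the maximum of $|dg|$ over those edges of $K$ that lie in a polygon or flat not contained in $K$. Then $g$ extends to $f\colon W\to\mathbb R$ such that:
\begin{itemize}
\item[(E1)] $df\in\ell^p$, and $\|df\|_p\le C\|dg\|_p$ if $K$ is a flat;
\item[(E2)] $|df(e)|\le C\delta_g\kappa^{d(e,K)}$ for every edge $e\not\subset K$;
\item[(E3)] on each flat not contained in $K$, the function $f$ is constant outside the ball of radius $C$ about the bottom.
\end{itemize}
\end{defn}

Summing (E2) along a geodesic gives
\begin{equation}\label{close}
|f(w)-g(w')|\le C\delta_g\qquad\text{if $w'$ is a vertex of $K$ nearest to $w$.}
\end{equation}

\begin{prop}\label{criterion}
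Suppose that $X$ has the $p$-extension property, where $p>1$, and $p>2$ if there are flats. Then the Ahlfors regular conformal dimension of $Z$ is at most $p$.
\end{prop}

Give each vertex of $Y$ of depth $s$ the mass $\nu=4^{-s}$. This measure is $W$-invariant, and balls of any fixed radius $r\ge1$ have mass bounded above and below. The \emph{$r$-energy} of $f$ on a set $\Omega$ of vertices is $\sum_{x\in\Omega}\nu(x)\osc(f,B(x,r))^p$, where $\osc$ denotes oscillation.

\begin{lemma}\label{approx}
Under the hypotheses of Proposition~\ref{criterion}, for all $r,\eta,\delta>0$ there is $k$ with the following property. For every vertex $y\in Y$ and every $\eta$-Lipschitz $u\colon(\overline Y,d_y)\to[0,1]$, there is a function $f$ on the vertices of $Y$ which, outside $B(y,k)$, satisfies $|f-u|\le1/4$ and has $r$-energy less than $\delta$.
\end{lemma}
\begin{proof}
Given $f$ as in (E1)--(E3), we \emph{cap} each flat not contained in $K$: we assign the constant from (E3) to all vertices of positive depth over it. This contributes at most $C\|df\|_p^p$ to the energy. By (E2), the new value at $(x,s)$ is within $C\delta_g$ of $f(x)$.

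\emph{Case 1: $y$ has large depth $t$.} After translating, $y=(1,t)$ lies over a flat $F\ni1$, with parabolic point $\xi$. Put $R=2^t$. Apply (Y1) to vertical and horizontal segments in the horoball. This gives the following estimates, with constants independent of $t$ and $u$:
\begin{itemize}
\item $|u(x,s)-u(x)|\le Ce^{-\epsilon(t-s)}$ for $s\le t$;
\item $|u(x)-u(x')|\le C(d(x,x')/R)^{\epsilon/\log2}$ for $x,x'\in F$;
\item $|u(x,s)-u(\xi)|\le Ce^{-\epsilon j}$ if $s\ge t+j$ or $|x|\ge2^jR$.
\end{itemize}
By the last two, there is a $C/R$-Lipschitz function $g$ on $F$ that is within $1/10$ of $u$ and equals $u(\xi)$ outside the ball of radius $CR$. Extend $g$ from the base $F$ to $f$, and cap the other flats. Over $F$, set $f(x,s)=g(x)$ for $s\le t$ and $f(x,s)=u(\xi)$ for $s>t$.

For large $k$, the three estimates give $|f-u|\le1/4$ on the part of this horoball outside $B(y,k)$. For large $t$, the same bound holds on $W$ by (Y1), (Y3) and \eqref{close}. It then holds on the other horoballs, by (Y1) applied to vertical segments.

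Over $F$, the energy at a depth $s$ with $r<s\le t+r$ is at most $C(R/2^s)^2(2^s/R)^p$. It is supported within distance $t-s+C$ of $y$, and greater depths contribute nothing. All remaining vertices contribute at most $CR^{2-p}$, by (E1). So the energy outside $B(y,k)$ is at most $C2^{-k(p-2)}+CR^{2-p}$. This proves the lemma for all depths $t\ge t_0$, for some $t_0$.

\emph{Case 2: $y$ has depth less than $t_0$.} After translating and increasing $\eta$, we may take $y=1$. By the Arzel\`a--Ascoli theorem, it suffices to approximate a single continuous $u$ to within $1/5$ by a function of finite energy.

For small $\tau>0$, put $g=\tau\lfloor u/\tau+b\rfloor$. Choose $b\in(0,1)$ so that $g$ is constant near each of the countably many parabolic points. Then $g$ is constant outside a finite subset of each horoball, so $dg$ is finitely supported on every $K_n$. For large $n$ we have $\delta_g\le\tau$, by (Y2). Extend $g$ from $K_n$ to $f$. Use $g$ on the finitely many horoballs over flats in $K_n$, and cap the other flats. The energy is finite.

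A shortest path from $w\notin K_n$ to $K_n$ has distance at least $n$ from $1$. So (Y2) and \eqref{close} give $|f-u|\le C\tau$ on $W$ when $n$ is large. By (Y1), the same holds on the horoballs.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{criterion}]
We apply Theorem~\ref{modulus}. Given $z\in Z_i$, let $y$ be a vertex at distance $\lfloor i\epsilon^{-1}\log a\rfloor$ along a ray from $1$ to $z$. The $d_y$-distance from $B(z,a^{-i})$ to $Z\setminus B(z,2a^{-i})$ has a uniform positive lower bound. So there is a uniformly Lipschitz function $u$ equal to $0$ on the first set and $1$ on the second.

For $x\in Z_{i+j}$, let $y_x$ be a vertex at distance $\lfloor(i+j)\epsilon^{-1}\log a\rfloor$ along a ray from $1$ to $x$. Consecutive points of a chain give vertices at distance at most some uniform $r$. Since $Z$ is doubling, each unit ball of $Y$ contains $y_x$ for boundedly many $x$. As $j\to\infty$, we have $d_Y(y,y_x)\to\infty$ and $d_y(y_x,x)\to0$, uniformly.

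Take $f$ from Lemma~\ref{approx}, applied with radius $r+1$, and set $\rho(x)=4\osc(f,B(y_x,r))$. For large $j$, the value $f(y_x)$ changes by at least $1/4$ along each chain crossing the annulus. So $\rho$ has sum at least $1$ on the chain. Also $\sum\rho^p\le C\delta$.
\end{proof}

\subsection{Labels at least four}

\begin{thm}\label{four}
Let $L\ge4$, $h=2L-3$, $p>1$ and $b=(1+2^{p-1})\big(\frac h{h-1}\big)^p-2$. If $h^{p-1}>m-2+2b/h$, then $X$ has the $p$-extension property.
\end{thm}
\begin{proof}
There are no flats, so $K=K_n$. Fix an edge $e_0\subset K$, with lower endpoint $w_0$. We define a cochain $\psi=\psi_{e_0}$ supported on a set of \emph{active} edges. In $K$, only $e_0$ is active, and $\psi(e_0)=1$. Edges outside $K$ that ascend from a peak are inactive. Every other edge outside $K$ is a non-first edge of exactly one polygon.

Treat the polygons $P\not\subset K$ in order of the lengths of their bottoms; Lemma~\ref{base} shows that none of their non-first edges has been prescribed by $K$. If neither first edge of $P$ is active, then none of its edges is. Otherwise, all upper edges of $P$ are active. In that case a second edge is active exactly when the first edge below it is inactive and the vertex between them is not a peak.

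The active non-first edges of $P$ form an arc through the top. Its length $\ell$ is $2m_{st}-3$ or $2m_{st}-4$, where $\{s,t\}$ is the type of $P$. Give these edges equal values, in the orientation of the arc, so that $\psi$ sums to zero around $P$. Call the two extreme edges of the arc \emph{end edges}, and the others \emph{middle edges}.

\emph{Claim: each vertex $w$ meets at most two active edges.} This is clear at $w_0$, at its upper neighbours, at peaks, and at vertices not above $w_0$. Otherwise let $D(w)=\{x\}$ and $v=wx$, and argue by induction. An ascending edge $(w,s)$ with $s\notin D(v)$ is a second edge. It is active only if $(v,s)$ is active and $(v,x)$ is not. If $s\in D(v)$, then $(w,s)$ is an upper edge. There are three cases.
\begin{itemize}
\item If $v$ is a peak, then no edge ascending from $v$ is active. Only the two upper edges at $w$ can be active.
\item If $v$ is not a peak and $(v,x)$ is active, then the only other possible active edge at $w$ is the single upper edge.
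\item Suppose that $v$ is not a peak and $(v,x)$ is inactive. If the upper edge $(w,s)$ is active, then $(v,x)$ is an inactive second edge of the same polygon. The rule then shows that the first edge $(vs,s)$ is active. So every active edge at $w$ has the label of an active edge at $v$.
\end{itemize}
This proves the claim.

An active edge $(v,a)\ne e_0$ is a first edge of $m-2$ polygons. Call such a polygon \emph{regular} if its other first edge $(v,x)$ is inactive and $vx$ is not a peak. Regular polygons have $\ell\ge h$, and all polygons have $\ell\ge h-1$.

Suppose $(v,a)$ is a middle edge. The edge $(vt,t)$ below it is active and is not $e_0$, so $D(vt)=\{a\}$. By the claim and Lemma~\ref{key}(2), all $m-2$ polygons are regular. For an end edge, the same two facts show that at most one polygon has an active other first edge, and at most one has $vx$ a peak.

Give middle edges weight $1$ and end edges weight $c=1+b/(m-2)\geq 1$. The weighted sum of $|\psi|^p$ over the arc of a polygon is $(\ell-2+2c)\ell^{-p}|\Phi|^p$, where $\Phi$ is the difference of the values on its first edges. The coefficient decreases with $\ell$. It is at most $q:=(h-2+2c)h^{-p}$ for regular polygons, and at most $q(h/(h-1))^p$ for all polygons.

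Charge this sum to the active first edges. When there are two, with values $\psi_1,\psi_2$, use $|\Phi|^p\le2^{p-1}(|\psi_1|^p+|\psi_2|^p)$. A middle edge $e$ is charged at most $(m-2)q|\psi(e)|^p$. An end edge is charged at most $(m-2+b)q|\psi(e)|^p=(m-2)qc|\psi(e)|^p$. By hypothesis,
\[\lambda:=(m-2)q=(m-2+2b/h)h^{1-p}<1.\]
Let $\Sigma_j$ be the weighted sum over active edges other than $e_0$ whose lower endpoints have length at most $j$. Then $\Sigma_j\le C+\lambda\Sigma_j$. Hence $\psi\in\ell^p$.

Now $\sum_{e_0\subset K}dg(e_0)\psi_{e_0}$ is a finite sum. It agrees with $dg$ on $K$ and sums to zero around every polygon. Integrating it gives an extension $f$ satisfying (E1).

For (E2), note that each value of $\psi_{e_0}$ on an arc is at most $2/(h-1)\le1/2$ times the larger value on the first edges, in absolute value. So for an edge $e\not\subset K$ with lower endpoint $w$, we have $|\psi_{e_0}(e)|\le2^{-d(w,K)/M}$. Moreover, $\psi_{e_0}(e)=0$ unless $e_0$ is a first edge of a polygon not in $K$ and $w_0$ lies on a geodesic from $1$ to $w$. In that case $n\le|w_0|\le n+M$. Since $W$ is hyperbolic, the number of such $e_0$ is bounded independently of $n$ and $w$. This proves (E2).
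\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(1)]
Put $t=h^{p-1}$. Since $2h/(h-1)\le5/2<h^{3/5}$,
\[\frac{2b}h<\frac4{h-1}\Big(\frac{2h}{h-1}\Big)^{p-1}\le\frac{2t^{3/5}}{L-2}.\]
Choose $p$ so that $t=m-2+3m^{3/5}/(L-2)$. Then $t<1.87m$, so $2t^{3/5}<3m^{3/5}$. Now apply Theorem~\ref{four} and Proposition~\ref{criterion}.
\end{proof}

\subsection{Smallest label three}

In a flat, the rule above can pass the values on two first edges to two upper edges with no decay. We therefore treat most of each flat in a single step.

The \emph{level} of a hexagon in a flat $F$ is the height of its bottom in $F$. The \emph{core} of $F$ is the union of the hexagons of level at most two. These are the three hexagons at the bottom of $F$ and the nine surrounding them. The other hexagons of $F$ are \emph{deep}, and the edges of $F$ outside the core are \emph{outer}. By Lemma~\ref{key}(1), a deep hexagon of $F$ has level zero in every other flat containing it.

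\begin{lemma}\label{core}
\begin{enumerate}
\item A non-first edge of a polygon $P$ is outer in $F$ if and only if $P$ is deep in $F$. An edge is outer in at most one flat, and its lower endpoint has height at least four there.
\item A hexagon whose two vertices of height one are both peaks is deep in some flat.
\item At most two ascending edges at any vertex are upper or outer edges.
\item An edge lies on the boundary cycle of the core of at most two flats.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) An outer edge is non-first in some hexagon of $F$, which must be deep. So its lower endpoint has height at least four. By Lemma~\ref{key}(1), every polygon in which it is non-first lies in $F$, and hence is deep. This also gives uniqueness of $F$. Conversely, a core edge whose lower endpoint has height at least four is an upper edge of a core hexagon, so it is non-first in no other polygon.

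(2) Let the hexagon have bottom $v$ and type $\{x,y\}$. By Lemma~\ref{key}(2), it lies in a flat of type $\{x,y,t\}$, and $vt$ is a peak of that flat. So its level is at least four.

(3) Suppose $D(w)=\{t,u\}$. There are no upper edges at $w$. An outer edge $(w,s)$ lies in a flat of type $\{s,t,u\}$ in which $w$ has height at least four. So $s$ is a descent of the bottom of the hexagon with top $w$, which leaves at most two possibilities.

Suppose $D(w)=\{t\}$. Upper edges at $w$ have labels in $D(wt)$, so there are at most two. If $w$ has height at least four in a flat, then by Lemma~\ref{key}(1) the type of the flat contains the last three letters of every reduced word for $w$. These letters are distinct, as $w$ is not a peak. So the flat is unique, and all upper and outer edges ascending from $w$ are among its two ascending edges there.

(4) Such an edge is a non-first edge of a hexagon of level one or two, and its lower endpoint is not a peak. So the edge determines the hexagon. The flat is then determined by a descent of the bottom of the hexagon.
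\end{proof}

\begin{lemma}\label{flat}
Let $g$ be a function on the vertices of the core of $F$, with $|dg|\le\beta$ on the boundary cycle of the core. Then $g$ extends to $F$ so that $|dg|\le\frac23\beta$ on outer edges. Moreover, $dg$ vanishes on all but at most $351$ outer edges, which lie at bounded distance from the core.
\end{lemma}
\begin{proof}
Let $\gamma_j$ be the boundary cycle obtained after adding $j$ rings of hexagons to the core. It has $24+12j$ edges and is joined to $\gamma_{j+1}$ by $15+6j$ \emph{spokes}. The feet of the spokes cut $\gamma_0$ into arcs of lengths $1,2,1,2,2$, repeated three times. In every ring, an inner arc of length one faces an outer arc of length three, and an inner arc of length two faces one of length two. So the graph formed by $\gamma_1$ and everything beyond it has a $1$-Lipschitz retraction onto $\gamma_1$.

Measure distances in the graph of outer edges. The distance between two feet on $\gamma_0$ is then $\ell+2i+2$, where $\ell$ is the length of one of the two paths in $\gamma_0$ joining them, and $i$ is the number of arcs of length one on that path. We have $\ell\le4$ if $i=0$, and $\ell\le7$ if $i=1$. Also $\gamma_0$ has diameter $12$. In all cases $\ell+2i+2\ge\frac32\min\{\ell,12\}$. So $g$ is $\frac23\beta$-Lipschitz on the feet.

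The values at the feet lie within $6\beta$ of some number. Assign this number to all vertices at distance at least $9$ from the feet. The function is still $\frac23\beta$-Lipschitz, and McShane's theorem extends it with the same constant. For $j\ge1$, the vertices of $\gamma_j$ are at distance $2j-1$ or $2j$ from the feet. So, among outer edges, $dg$ is supported on $\gamma_1,\dots,\gamma_4$ and the first five rings of spokes. These have $216+135=351$ edges.
\end{proof}

\begin{thm}\label{three}
If $p\ge30$ and $m3^{1-p}+3p(5/6)^p<1$, then $X$ has the $p$-extension property.
\end{thm}
\begin{proof}
Put $\tau=(5/6)^p$, $J=\lceil0.54p\rceil$ and $c_j=1+\tau(3^j-1)$. Since $3^{0.54}>9/5$, we have
\begin{equation}\label{weights}
c_0=1,\qquad c_J\ge(3/2)^p,\qquad 2+c_{j+1}\le3(1+\tau)c_j .
\end{equation}

\emph{The construction.} We define a cochain $\phi$, and give each edge an \emph{age} in $\{0,\dots,J\}$, which is $0$ unless stated otherwise. On $K$, set $\phi=dg$.

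Call a polygon \emph{ordinary} if it is not in $K$ and is not deep in any flat. Consider an ordinary polygon with first edges $(v,a)$ and $(v,x)$. If $(v,a)$ has age $j<J$ and $vx$ is not a peak, we \emph{copy} it: the second edge $(vx,a)$ receives the value $\frac13\phi(v,a)$ and age $j+1$. Otherwise $(vx,a)$ receives the value $0$. Do the same with $a$ and $x$ exchanged. Then give the upper edges equal values, in the orientation of their arc, so that $\phi$ sums to zero around the polygon.

For a flat not contained in $K$, integrate $\phi$ on the core. Then use Lemma~\ref{flat} to define $\phi$ on the outer edges, with $\beta$ the maximum of $|\phi|$ on the boundary of the core.

We check that these rules are consistent. A deep hexagon has level zero in all other flats. So if it lies in $K$, then the flat in which it is deep lies in $K$. By Lemmas~\ref{base} and \ref{core}(1), each edge outside $K$ is therefore covered by exactly one rule, with one exception. An edge ascending from a peak may be a second edge of two ordinary polygons, and then both give it the value $0$.

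The rules can be applied by induction on the length of the lower endpoint, treating outer edges last at each length. Indeed, the lower endpoints of core edges have height at most four, and those of height four belong to upper edges of hexagons that are not deep. The result is a cocycle. It integrates to an extension $f$ of $g$ satisfying (E3).

\emph{Nonzero edges at a vertex.} A nonzero edge of age $0$ is an upper edge, an outer edge or an edge of $K$. The edges of $K_n$ whose lower endpoints have length at least $n+3$ are themselves upper or outer. If $K$ is a flat, its vertices have two ascending edges in $K$, or three at the identity, and no other ascending upper or outer edges.

An ascending edge of age $j$ at $v$ is a copy of an ascending edge of age $j-1$ at the unique lower neighbour of $v$. Lemma~\ref{core}(3) now shows that there are at most $2J+3$ nonzero ascending edges at $v$. This holds for all $v$ if $K$ is a flat, and for all but finitely many $v$ if $K=K_n$.

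\emph{Parents.} For an edge of age $j$, put $\|e\|=c_j^{1/p}|\phi(e)|$. Each nonzero edge outside $K$ is given a \emph{parent}, at bounded distance from it.
\begin{itemize}
\item The parent of a copy is its original.
\item The parent of an upper edge of an ordinary polygon is a first edge with the larger value of $\|\cdot\|$.
\item The parent of an outer edge is an edge on the boundary of the core with the largest value of $|\phi|$.
\end{itemize}
We estimate the sum of $\|e'\|^p$ over the children $e'$ of an edge $e=(v,a)$ of age $j$.

The edge $e$ is a first edge of at most $m-1$ polygons. Call an ordinary one \emph{regular} if its other first edge $(v,x)$ has value $0$ and $vx$ is not a peak. If $j<J$, then in a regular polygon the copy contributes $c_{j+1}3^{-p}|\phi(e)|^p$. The upper edges, of which there are at least two, share $\frac23|\phi(e)|$ equally, and so contribute at most $2\cdot3^{-p}|\phi(e)|^p$. If $j=J$, they share $|\phi(e)|\le\frac23\|e\|$ and there is no copy. By \eqref{weights}, in either case the polygon contributes at most
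\[(1+\tau)3^{1-p}\|e\|^p .\]
This also bounds the contribution of the copy in any other polygon.

Away from the finitely many exceptional vertices, at most $(2J+2)+2$ polygons are not regular, by Lemma~\ref{key}(2). Consider one whose upper edges are children of $e$. Each first edge passes at most $\|e\|$ to the upper edges. It passes at most $\frac23\|e\|$ if it is copied or has age $J$. In a hexagon, Lemma~\ref{core}(2) shows that this applies to at least one of the first edges. So both upper edges have $|\phi|\le\frac56\|e\|$. In a larger polygon, at least four upper edges share at most $2\|e\|$. In both cases the upper edges contribute at most $2\tau\|e\|^p$.

Finally, the outer children of $e$ contribute at most $702(2/3)^p\|e\|^p\le\tau\|e\|^p$, by Lemmas~\ref{core}(4) and \ref{flat}. Altogether the children of $e$ contribute at most $\lambda\|e\|^p$, where
\[\lambda=(m-1)(1+\tau)3^{1-p}+(4J+9)\tau\le m3^{1-p}+3p\tau<1 .\]

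\emph{Conclusion.} Let $\Sigma_i$ be the sum of $\|e\|^p$ over edges whose lower endpoints have length at most $i$. This set of edges is closed under taking parents. So
\[\Sigma_i\le\|dg\|_p^p+C'+\lambda\Sigma_i ,\]
where $C'<\infty$ accounts for the exceptional vertices, and is $0$ if $K$ is a flat. This proves (E1).

The estimates above also give $\|e'\|\le\frac56\|e\|$ for every child $e'$ of $e$. Passing to a parent shortens the lower endpoint, except possibly for an outer edge, and the parent of an outer edge is not outer. So every sequence of parents ends at an edge of $K$ that lies in a polygon or flat not contained in $K$. Since each step has bounded length, (E2) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(2)]
We apply Theorem~\ref{three} and Proposition~\ref{criterion}. For $p\ge30$ we have $3p(5/6)^p<0.4$. For $p\ge2+\log_3m$ we have $m3^{1-p}\le1/3$. This gives the first bound.

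For the second, put $t=3^{p-1}$. Since $\log_3(6/5)>1/7$, there is an absolute constant $C_1$ with $3p(5/6)^p\le C_1t^{-1/7}$. So it suffices that $p\ge30$ and $t>m+C_1t^{6/7}$. Both hold for $t=m+C_0m^{6/7}$ if $C_0$ is a large enough absolute constant.
\end{proof}

\section{Quasi-isometry classification when all labels are three}\label{qi}

We use coefficients in $\F_2$. Restriction to the flats defines a map on compactly supported cohomology,
\[\tau\colon H^2_c(X)\longrightarrow\bigoplus_FH^2_c(F)=\bigoplus_F\F_2 .\]
A class is represented by a finite set of polygons. Its $F$-coordinate is the parity of the number of these polygons that lie in $F$. The \emph{weight} of an element of the target is its number of nonzero coordinates.

A quasi-isometry between Davis complexes $X$ and $X'$ of groups in $\cW$ is at bounded distance from a proper homotopy equivalence, since both complexes are uniformly contractible. It also induces a bijection $F\mapsto F'$ of flats, sending $F$ to within bounded Hausdorff distance of $F'$ \cite[Section 4]{BDM}. Projecting to the convex set $F'$, we see that its restriction to $F$ is properly homotopic to a proper homotopy equivalence $F\to F'$. So the quasi-isometry intertwines the maps $\tau$ for $X$ and $X'$, up to a permutation of coordinates. Both the injectivity of $\tau$ and the weights occurring in its image are therefore quasi-isometry invariants. Theorem~\ref{D} follows from the next proposition.

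\begin{prop}
The map $\tau$ is injective if and only if all labels equal three. In that case the least weight of a nonzero element of its image is $m-2$.
\end{prop}
\begin{proof}
A polygon with more than six sides lies in no flat, so its class is in the kernel of $\tau$. This class is nonzero, because it pairs nontrivially with any residue of rank three containing the polygon. Such a residue is a plane, and hence a locally finite $2$-cycle.

Now let all labels be three. The dual of $H^2_c(X)$ is the space of locally finite $2$-cycles. To prove injectivity, it suffices to write each such cycle $z$ as a locally finite sum of flats.

Suppose $z$ contains no hexagon whose bottom has length less than $n$, and let $|v|=n$. The hexagons of $z$ through $v$ all have bottom $v$. They form a $1$-cycle in the link of $v$, supported in the complete graph on $S\setminus D(v)$. This cycle is a sum of triangles, which correspond to flats with bottom $v$. Adding these flats to $z$ removes all hexagons with bottom $v$, and otherwise changes only hexagons with longer bottoms. Induction on $n$ gives the required sum.

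A single hexagon lies in exactly $m-2$ flats, so weight $m-2$ occurs. Conversely, suppose that $\tau(c)$ is nonzero at a flat $F$ of type $T$. For each $x\in S\setminus T$, let $R_x\supset F$ be the residue of type $T\cup\{x\}$. Every hexagon of $R_x$ lies in exactly two flats of $R_x$. So the coordinates of $\tau(c)$ at the flats of $R_x$ sum to zero, and $\tau(c)$ is nonzero at some flat of $R_x$ other than $F$. The $m-3$ residues $R_x$ intersect pairwise in $F$. Hence $\tau(c)$ has weight at least $1+(m-3)=m-2$.
\end{proof}

\end{document}
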